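\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\sq}{sq}
\DeclareMathOperator{\net}{net}
\newcommand{\gm}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Planar grid conjecture and studded spheres]
{Planar grid conjecture and studded round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
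We disprove the conjecture of Grigoriev, Marchal, and Usotskaya that
the treewidth of a planar graph is at most $2g+o(g)$, where $g$ is the
side of its largest square grid minor.  Namely, there is a constant
$c>2$ such that, for every large $t$, some planar triangulation with
no $t\times t$ grid minor has treewidth at least~$ct$.  The problem is
reduced to a comparison of two lengths on a Riemannian sphere.  Our
sphere is round, apart from many small studs.  The first length is
bounded below by the isoperimetric inequality and a parity argument.
The second is bounded above by averaging over paths near a great
circle, and exchanging arcs at the studs.
\end{abstract}

\maketitle
\tableofcontents

\section{To exclude a grid: an introduction}
\label{intro}

A tree-decomposition of a graph $G$ is a family of vertex sets, called
bags, indexed by the nodes of a tree.  Both ends of each edge must lie
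in a common bag, and the bags containing any given vertex must form a
nonempty subtree.  The treewidth $\tw(G)$ is the least possible size
of a largest bag, minus one.  Robertson, Seymour, and Thomas
\cite{RST} showed that in a planar graph, the treewidth is at most
linear in the side of the largest square grid minor.  Thus, if
\[
f(t)=\max\{\tw(G): G \hbox{ is planar and has no } t\times t
\hbox{ grid minor}\},
\]
then $f(t)\leq 6t-5$.

The rate of growth of $f$ is unknown.  The following answer was
proposed by Grigoriev, Marchal, and Usotskaya \cite{GMU}.

\begin{conjecture}
\label{conj}
$f(t)=2t+o(t)$.
\end{conjecture}

Half of the conjecture is true: Gu and Tamaki \cite{GT} obtained
$f(t)\geq 2t-o(t)$ from cylindrical grids.  We know of no earlier
lower bound with a larger slope.  The upper bound was lowered to
$5t-6$ by Grigoriev \cite{Gr}, to $\frac92t-\frac{11}2$ by Gu and
Tamaki \cite{GT}, and recently to $4t+4$ by Cames van Batenburg,
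Claus, Joret, Petit, Raymond, and Robinson \cite{CCJ}.

Corollary~\ref{main} below shows that the other half is false.

\begin{remark}
Think of a large triangulation as a Riemannian $2$-sphere.  A grid
minor then looks like a disk whose opposite sides are far apart, while
a bag looks like a network of curves which cuts the sphere into
pieces.  This suggests the following two invariants.
\end{remark}

Let $\gm$ be a smooth Riemannian metric on $S^2$.

\begin{definition}
A \emph{square} is a closed disk $\Delta\subset S^2$ whose boundary
$C$ is piecewise smooth and is divided into four consecutive closed
arcs $W,S,E,N$, called its \emph{sides}.  Its \emph{width} is
\[
\min\{\dist_\Delta(W,E),\ \dist_\Delta(S,N)\},
\]
where $\dist_\Delta$ is the infimum of the $\gm$-lengths of paths
inside $\Delta$.  We write $\sq(\gm)$ for the supremum of the widths
of all squares.
\end{definition}

\begin{definition}
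A \emph{marking} $w$ is a finite set $P\subset S^2$ with positive
integer weights whose sum is odd.  A set is \emph{heavy} if it
contains more than half of the total weight.  A \emph{net} is a finite
connected graph embedded in $S^2$ with piecewise smooth edges.  It is
\emph{balanced} if none of its (open) faces is heavy.  We write
$\net(\gm,w)$ for the infimum of the $\gm$-lengths of balanced nets.
\end{definition}

Our geometric result is the following.

\begin{theorem}
\label{thm}
For every sufficiently small $b>0$, there are a smooth metric $\gm_b$
on $S^2$ and a marking $w_b$ such that, as $b\to0$,
\begin{align}
\net(\gm_b,w_b)&\geq 2\pi+3b-o(b), \label{net}\\
\sq(\gm_b)&\leq \pi+(\pi-2)b+o(b). \label{sq}
\end{align}
In particular, since $2\pi<7$, we have
$\net(\gm_b,w_b)>2\sq(\gm_b)$ for small $b$.
\end{theorem}

By Proposition~\ref{transfer}, fine triangulations of such a sphere
are counterexamples.

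\begin{corollary}
\label{main}
There is a constant $c>2$ such that, for every sufficiently large $t$,
some planar triangulation with no $t\times t$ grid minor has treewidth
at least $ct$.  Thus Conjecture~\ref{conj} is false.
\end{corollary}

The excess $c-2$ given by the proof is very small, and we have not
computed it.  The true rate of growth of $f$ remains open.

Parts of the proof resemble the work of Bangert, Croke, Ivanov,
and Katz \cite{BCIK} on the filling area conjecture.  They look for
one short curve on a sphere with an odd number of special points in
each hemisphere.  They find short curves by averaging in a metric of
constant positive curvature, and then repair them by exchanging arcs.
Here the special points are the centers of the studs, and it is their
total weight that is odd.  No theorem of \cite{BCIK} is used.

Several ideas are borrowed.  Djidjev \cite{Dj} used the
isoperimetric inequality on the sphere to bound planar separators from
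below.  Frankel and Katz \cite{FK} and Liokumovich \cite{Li} built
surfaces with protrusions that obstruct short sweepouts.  Balacheff,
Croke, and Katz \cite{BCK} refuted a different conjectured factor of
two by perturbing the round sphere.  We also use the empty spheres of
Delaunay \cite{De}, the area estimate of Besicovitch \cite{Be}, and
the havens of Seymour and Thomas \cite{ST}.

Section~\ref{graphs} passes from spheres to graphs, with the help of
Appendix~\ref{havens}.  The proof of Theorem~\ref{thm} is outlined in
Section~\ref{outline}.  The metric is constructed in
Section~\ref{hedgehog}, and the circle along which we work is found in
Section~\ref{cap}.  Inequalities \eqref{net} and \eqref{sq} are proved
in Sections~\ref{step1} and~\ref{step2}.  The averaging argument
occupies Appendix~\ref{average}.

\section{From spheres to graphs}
\label{graphs}

\begin{proposition}
\label{transfer}
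Let $0<c<\net(\gm,w)/\sq(\gm)$.  For every sufficiently large $t$,
there is a planar triangulation $G$ with no $t\times t$ grid minor and
with $\tw(G)\geq ct$.
\end{proposition}

\begin{proof}
Choose $s>\sq(\gm)$ and $\ell<\net(\gm,w)$ with $\ell/s>c$.  Choose
$\eta>0$ with $(1-4\eta)s>\sq(\gm)$, and put $J=\lceil4/\eta\rceil$.
Finally choose $\eps>0$ with
\[
\frac{\ell}{(1+\eps)s}>c,\qquad 3J\eps<\eta s .
\]
Let $t$ be large, put $h=s/t$, and let $G$ be the triangulation
provided by Lemma~\ref{approx}.  The marked points are vertices of
$G$, the edges have length at most $(1+\eps)h$, the triangles have
diameter at most $\eps$, and
\begin{equation}
\label{close}
h\dist_G(u,v)\leq\dist_\gm(u,v)+\eps
\end{equation}
for all vertices $u,v$.

\medskip\noindent\emph{The treewidth is large.}
Let $n=|P|$ and $k=\lfloor \ell/((1+\eps)h)\rfloor-n$.  Let $X$ be a
set of at most $k$ vertices such that the induced graph $G[X]$ is
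connected.  Choose a spanning tree of $G[X]$.  The remaining edges of
$G[X]$ are dual to a tree on its faces.  By cutting fewer than $n$
edges of the dual tree, we can separate from one another all the faces
that contain marked points.  Add the corresponding edges to the
spanning tree.  The resulting net has at most $k+n$ edges, hence
length at most $\ell$.  So it has a heavy face, and therefore so does
$G[X]$.  In a triangulation, the vertices lying in one face of $G[X]$
belong to one component of $G-X$.  Thus $G-X$ has a heavy component.
Lemma~\ref{haven} now gives $\tw(G)\geq k$, and $k\geq ct$ for
large~$t$.

\medskip\noindent\emph{There is no large grid.}
Suppose $G$ has a $t\times t$ grid minor, with rows and columns
numbered $0,\dots,t-1$.  Put $m=\lfloor\eta t\rfloor$.  The concentric
rings of the grid give disjoint cycles $R_0,\dots,R_m$ of $G$,
starting from the outermost one.  The embedding of the grid in the
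sphere is unique, so these cycles are nested in this order.  Let
$\Delta$ be the disk bounded by $R_m$ that does not contain $R_0$.
Divide $R_m$ into four sides at vertices of its corner branch sets, so
that $W$ lies in column $m$ and $E$ lies in column $t-1-m$.

Suppose that $\alpha\subset\Delta$ is a path from $W$ to $E$ of length
at most $(1-4\eta)s$.  Cut it into $J$ pieces of length at most
$\eta s/4$.  Within distance $\eps$ of each division point, choose a
vertex of $G$ in $\Delta$, the first in $W$ and the last in $E$.  Join
consecutive vertices by shortest paths of $G$.  By \eqref{close}, each
such path has at most $\eta t/2<m$ edges, so it cannot reach $R_0$.
We obtain a walk from $W$ to $E$ inside $R_0$.  It must meet each of
the columns $m,\dots,t-1-m$.  Hence
\[
(1-2\eta)s-h\leq h(t-2m-1)\leq\length(\alpha)+3J\eps<(1-3\eta)s,
\]
which is false for large $t$.  The same argument applies to $S$ and
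$N$.  Thus $\Delta$ has width at least $(1-4\eta)s>\sq(\gm)$, a
contradiction.
\end{proof}

\section{Outline of proof of Theorem~\ref{thm}}
\label{outline}

We cover the round sphere densely with small studs of radius $b$, and
mark their centers.

{\bf Step 1:} A balanced net of length close to $2\pi$ has two faces
of nearly half the area, and each of them has perimeter at least
$2\pi-o(b)$.  Since the total weight is odd, these two faces cannot
contain all the marked points.  So the net must also go around a stud,
or climb to the top of one.  This costs an additional $3b$.

{\bf Step 2:} Every square contains a round cap that nearly touches
two opposite sides.  If the width is at least $\pi$, the cap is almost
a hemisphere, and an area estimate keeps the two contact points away
from the corners.  We join these points by a path near the boundary of
the cap.  By averaging, the path can be chosen to meet few studs.
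Going around these studs costs $o(b)$ in all, except for at most one
stud at each end, which costs $(\frac\pi2-1)b$.

The studs are effective because a path may choose one side of a stud,
whereas a balanced net has to use both.

\section{Near optimal spheres and the hedgehog}
\label{hedgehog}

We begin with the round metric $\gm_0$ of curvature $+1$, where the
argument of Step 2 is very short.  Its distance, length, and area will
be denoted $d_0$, $\length_0$, and $\area_0$.

\begin{lemma}
\label{cover}
Suppose a square $\Delta$ is covered by closed sets $V_W$, $V_S$,
$V_E$, $V_N$, each containing the corresponding side.  Then $V_W$
meets $V_E$, or $V_S$ meets $V_N$.
\end{lemma}

\begin{proof}
Suppose not.  The function $d_0(\cdot,V_W)-d_0(\cdot,V_E)$ is negative
on $W$ and positive on $E$, and similarly for $S$ and $N$.  By the
Poincar\'e--Miranda theorem the two functions have a common zero.
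This point lies in one of the four sets, and hence also in the
opposite one, a contradiction.
\end{proof}

\begin{proposition}
\label{round}
We have $\sq(\gm_0)\leq\pi$.
\end{proposition}

\begin{proof}
For each side $Z$, let $V_Z$ consist of those $x\in\Delta$ for which
$Z$ contains a point of $C$ nearest to $x$.  By Lemma~\ref{cover},
some round cap contained in $\Delta$ touches two opposite sides.  The
shorter boundary arc between the contact points has length at
most~$\pi$.
\end{proof}

\begin{example}
The bound is sharp.  Slit the sphere along four equally spaced
meridians, from the south pole to points $p_W,p_S,p_E,p_N$ of the
equator.  Let each slit, with both its banks, be one side.  On the
northern hemisphere, consider the function $d_0(p_W,\cdot)$.  Extend
it to each southern quadrant as $\frac\pi2\mp d_0(p_*,\cdot)$, where
$p_*$ is the vertex $p_S$ or $p_N$ of the quadrant, and the minus sign
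is used next to $W$.  The result is $1$-Lipschitz on the slit sphere,
and equals $0$ on $W$ and $\pi$ on $E$.  The other pair of sides is
symmetric.  Thickening the slits slightly gives squares of width close
to $\pi$.

On the other hand, a great circle with a tiny loop attached is enough
to balance a marking that is spread finely and antipodally.  So the
round sphere gives the ratio $2$ of Conjecture~\ref{conj}.  We will
make the tiny loop expensive.
\end{example}

From now on $b$ is small, and
\[
\sigma=b^{3/5}.
\]
All estimates $O(\cdot)$ and $o(\cdot)$ refer to $b\to0$, and are
uniform in the nets and squares considered.  The exponent is chosen so
that
\begin{equation}
\label{scales}
\sigma^2=o(b),\qquad \frac b\sigma=o(1),\qquad
\frac{b^3}{\sigma^3}\log\frac1\sigma=o(b).
\end{equation}

Let $P\subset S^2$ be a maximal set of points at mutual round
distances at least $\sigma$.  The Voronoi cells of $P$ have diameter
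at most $2\sigma$.  Give the points $z\in P$ positive integer weights
$w_b(z)$, with odd sum $|w_b|$, such that
\begin{equation}
\label{weights}
\sum_{z\in P}\left|\,4\pi\frac{w_b(z)}{|w_b|}
-\area_0(\hbox{cell of }z)\right|\leq\sigma .
\end{equation}
The open round disk of radius $b$ about $z\in P$ is called a
\emph{stud}, and its boundary circle is its \emph{rim}.  The
concentric closed disk of radius $b/1000$ is its \emph{tip}.

Fix a smooth function $\psi:[0,\infty)\to[1,1000]$, independent of
$b$, which is constant near $0$, equals $1$ on $[1,\infty)$, and
satisfies $\psi(u)\geq0.97/u$ for $u\geq10^{-3}$.

\begin{definition}
The \emph{hedgehog} is the sphere with the metric
\[
\gm_b=\rho^2\gm_0,\qquad \rho(x)=\psi\bigl(d_0(x,P)/b\bigr).
\]
\end{definition}

Thus $\gm_b\geq\gm_0$, with equality outside the studs.  Lengths and
areas without a subscript refer to $\gm_b$.

\begin{lemma}
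\label{props}
The hedgehog has the following properties.
\begin{enumerate}
\item Every measurable set $A$ satisfies $\area(A)\leq\area_0(A)+o(1)$.
\item Every arc $\alpha$ of a round circle satisfies
$\length(\alpha)\leq\length_0(\alpha)+o(1)$.
\item If a net $\Gamma$ meets both the tip and the rim of a stud, then
$\length(\Gamma)\geq\length_0(\Gamma)+5b$.
\item If a union of edges meets every geodesic ray from some $z\in P$
at a round distance from $z$ between $b/1000$ and $1$, then its length
is at least $6b$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are $O(\sigma^{-2})$ studs, each of area $O(b^2)$.  A round
circle meets $O(\sigma^{-1})$ of them, each in length $O(b)$.  This
gives (1) and (2).  For (3), the excess length is at least
\[
b\int_{10^{-3}}^1(\psi(u)-1)\,du\geq b\,(0.97\log1000-1)>5b.
\]
For (4), use polar coordinates $(R,\theta)$ about $z$.  In the given
range we have $\rho\sin R\geq0.96\,b$, so the length element is at
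least $0.96\,b\,|d\theta|$.  Finally, $0.96\cdot2\pi>6$.
\end{proof}

\section{Finding an empty hemisphere}
\label{cap}

In this section $\Delta$ is a square in the hedgehog, of width at
least $\pi$, with boundary $C$.  We repeat the proof of
Proposition~\ref{round}, ignoring the parts of $C$ inside the studs.

Call a stud \emph{touched} if its rim meets $C$.  Let $C_0$ be
obtained from $C$ by removing the touched studs.  This is a nonempty
compact set.  Call $x\in\Delta$ \emph{deep} if
$\dist_\Delta(x,C)\geq\frac1{10}$.

\begin{lemma}
\label{inside}
Let $x$ be deep, let $r=d_0(x,C_0)$, and let $K$ be the closed round
cap of radius $r-2b$ about $x$.  Then $K\subset\Delta\setminus C$.
Moreover, let $p\in C_0$ be at round distance $r$ from $x$, and let
$p'\in\partial K$ lie on a shortest round geodesic from $x$ to $p$.
Then $\dist_\Delta(p,p')=O(b)$.
\end{lemma}

\begin{proof}
Since $\rho\leq1000$, we have $r\geq10^{-4}$.  The rim of a touched
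stud contains a point of $C_0$, so the stud is disjoint from $K$.
Thus $K$ misses $C$.  Being connected and containing $x$, it lies in
$\Delta$.

The segment $pp'$ meets at most one stud.  If that stud is touched,
exchange the part of the segment inside it for an arc of its rim
within the cap of radius $r$.  Apart from $p$, the resulting path lies
in the open cap of radius $r$ and outside the touched studs.  So it
meets $C$ only at $p$.  It ends in $K$, and therefore lies in
$\Delta$.
\end{proof}

\begin{proposition}
\label{hemi}
After possibly exchanging the two pairs of sides, there are a deep
point $x$ and points $p\in W$, $q\in E$, with the following
properties.
\begin{enumerate}
\item Both $p$ and $q$ are points of $C_0$ nearest to $x$, and neither
lies in a stud.
\item In suitable polar coordinates about $x$ we have $p=(r,0)$ and
$q=(r,\Theta)$, with $r=\frac\pi2+o(1)$ and
$\pi-o(1)\leq\Theta\leq\pi$.
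\end{enumerate}
\end{proposition}

\begin{proof}
For each side $Z$, let $V_Z$ be the union of two closed sets.  The
first consists of the points $x\in\Delta$ with
$\dist_\Delta(x,Z)\leq\frac1{10}$.  The second consists of the deep
points $x$ for which $Z$ contains a point of $C_0$ nearest to $x$ in
the round metric.  By Lemma~\ref{cover}, we may assume that some $x$
lies in $V_W\cap V_E$.

Suppose $x$ is within $\dist_\Delta$-distance $\frac1{10}$ of one of
$W,E$.  Then $d_0(x,C_0)\leq\frac1{10}+2b$.  Whichever condition $x$
satisfies for the other side, Lemmas \ref{props}(2) and \ref{inside}
place it within $\frac1{10}+o(1)$ of that side.  This is impossible,
as the width is at least $\pi$.  So $x$ is deep, and has nearest
points $p\in W$ and $q\in E$ in $C_0$.

Let $\Theta\leq\pi$ be the angle between them as seen from $x$.  Join
$p'$ to $q'$ along $\partial K$.  The same two lemmas give
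\[
\pi\leq\dist_\Delta(W,E)\leq\Theta\sin(r-2b)+o(1),
\]
which proves (2).  In particular, $C$ is not contained in a stud.
Being connected, it is then disjoint from all untouched studs.  This
proves (1).
\end{proof}

\section{Proof of the two estimates: Step 1}
\label{step1}

We prove \eqref{net}.  We use the isoperimetric inequality on the
round sphere (see \cite{Os}): the boundary of a domain of round area
$a$ has round length at least
\[
I(a)=\sqrt{a(4\pi-a)}.
\]

Let $\Gamma$ be a balanced net.  We may assume that
$\length(\Gamma)\leq7$.  Let $F_1,F_2,\dots$ be its faces, with round
areas $a_1\geq a_2\geq\cdots$.

\begin{lemma}
\label{areas}
There is an absolute constant $A$ such that $a_1\leq2\pi+\eta$, where
$\eta=A\sigma$.
\end{lemma}

\begin{proof}
Since $\Gamma$ is connected and has length at most $7$, it meets
$O(\sigma^{-1})$ Voronoi cells, of total round area $O(\sigma)$.  Any
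other cell lies in a single face, together with its marked point.  No
face is heavy, so the claim follows from \eqref{weights}.
\end{proof}

Note that $\eta^2=o(b)$ by \eqref{scales}, and that $b=o(\sqrt\eta)$.
The function $I$ is concave and $I(0)=0$.  Consequently, if
$(a_i)$ is majorized by a sequence $(a_i')$, then
$\sum I(a_i)\geq\sum I(a_i')$.  Each edge borders at most two faces,
so
\begin{equation}
\label{sum}
2\length_0(\Gamma)\geq\sum_i\length_0(\partial F_i)\geq\sum_iI(a_i).
\end{equation}
We distinguish three cases.

\medskip\noindent\emph{Case 1: $\Gamma$ meets a tip.}
By Lemma~\ref{areas}, the sequence $(a_i)$ is majorized by
$(2\pi+\eta,2\pi-\eta)$.  So \eqref{sum} gives
$\length_0(\Gamma)\geq2\pi-o(b)$.  In particular $\Gamma$ is not
contained in the stud, and so meets its rim.  Lemma~\ref{props}(3)
yields $\length(\Gamma)\geq2\pi+5b-o(b)$.

\medskip\noindent\emph{Case 2: $a_2<2\pi-2\eta$.}
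Now $(a_i)$ is majorized by $(2\pi+\eta,2\pi-2\eta,\eta)$.  So
\eqref{sum} gives
\[
2\length(\Gamma)\geq4\pi-o(b)+\sqrt\eta ,
\]
which is more than we need.

\medskip\noindent\emph{Case 3: $\Gamma$ misses all tips, and
$a_2\geq2\pi-2\eta$.}
Here $a_1$ and $a_2$ are both within $2\eta$ of $2\pi$.  Hence each of
$\partial F_1$ and $\partial F_2$ has length at least $2\pi-o(b)$.

Every marked point lies in a face.  The total weight is odd and no
face is heavy, so each face has strictly less than half of the weight.
Therefore some third face $F$ contains a marked point $z$.  Its round
area is at most $4\eta$.

We claim that $\length(\partial F)\geq6b$.  Suppose not.  As $F$ has
small area, $\partial F$ passes within $o(1)$ of $z$.  It is
connected, because $\Gamma$ is.  So it lies in the round disk of
radius $1$ about $z$.  The complement of this disk is connected,
misses $\partial F$, and is too large to be contained in $F$.  Hence
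every ray from $z$ meets $\partial F$ within distance~$1$, and outside
the tip.  This contradicts Lemma~\ref{props}(4).

Adding the perimeters of $F_1$, $F_2$, and $F$, we obtain
\[
2\length(\Gamma)\geq4\pi+6b-o(b).
\]
This completes the proof of \eqref{net}.

\section{Proof of the two estimates: Step 2}
\label{step2}

We prove \eqref{sq}.  It suffices to consider a square $\Delta$ of
width at least~$\pi$.  Let $x,p,q,r,\Theta$ be as in
Proposition~\ref{hemi}, and let $K,p',q'$ be as in
Lemma~\ref{inside}.  The main point is that the contacts are far from
the corners of the square.

\begin{lemma}
\label{corner}
There is an absolute constant $c_0\in(0,1)$ such that, for small $b$,
both $p'$ and $q'$ are at $\dist_\Delta$-distance at least $c_0$ from
$S\cup N$.
\end{lemma}

\begin{proof}
Define $\Phi:\Delta\to[0,\pi]^2$ by
\[
\Phi(y)=\bigl(\min\{\dist_\Delta(y,W),\pi\},\
\min\{\dist_\Delta(y,S),\pi\}\bigr).
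\]
It sends the four sides of $\Delta$ to the four sides of $[0,\pi]^2$.
So $\Phi(C)$ winds once around each interior point.  Both coordinates
are $1$-Lipschitz, and hence $\Phi$ does not increase area.

Write $\Phi(p')=(o(1),u)$ and $\Phi(q')=(\pi-o(1),v)$.  Each of the
two arcs of $\partial K$ from $p'$ to $q'$ has length at most
$\pi+o(1)$.  Along such an arc, the first coordinate of $\Phi$ must
therefore equal the arclength from $p'$, up to $o(1)$.  It follows
that $\Phi(\partial K)$ lies in the $o(1)$-neighborhood of the convex
set
\[
\Pi(u,v)=\{(X,Y)\in[0,\pi]^2:\ |Y-u|\leq X,\ |Y-v|\leq\pi-X\}.
\]
Around an interior point of $[0,\pi]^2$ outside this neighborhood, the
curve $\Phi(\partial K)$ has winding number zero.  Such a point thus
belongs to $\Phi(\Delta\setminus K)$.  The complement of $K$ has area
$2\pi+o(1)$, by Proposition~\ref{hemi} and Lemma~\ref{props}(1).
Therefore
\begin{equation}
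\label{besic}
\pi^2-|\Pi(u,v)|\leq2\pi+o(1),
\end{equation}
where $|\cdot|$ is Euclidean area.

The set $\Pi(0,v)$ is a parallelogram of area $(\pi^2-v^2)/2$, with
its part below the $X$-axis removed.  Hence
\[
|\Pi(0,v)|=\frac{\pi^2-v^2}2-\frac{(\pi-v)^2}4\leq\frac{\pi^2}3,
\]
the maximum being attained at $v=\pi/3$.  By symmetry, the same bound
holds whenever $u$ or $v$ equals $0$ or $\pi$.  But
$\frac23\pi^2>2\pi$, since $\pi>3$.  By continuity, \eqref{besic}
forces $u,v\in[c_0,\pi-c_0]$ for some absolute $c_0\in(0,1)$.

Thus $p'$ and $q'$ are at distance at least $c_0$ from $S$.  They are
also at distance at most $\pi-c_0$ from $S$, and hence at least $c_0$
from $N$.
\end{proof}

By Proposition~\ref{path}, there is a path $\gamma$ from $p$ to $q$
which avoids all the studs and satisfies
\begin{equation}
\label{short}
\length(\gamma)\leq\pi+(\pi-2)b+o(b).
\end{equation}
It is obtained from the curve
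\[
\theta\mapsto\bigl(r-\tau\min\{\theta,\Theta-\theta\},\ \theta\bigr),
\qquad 0\leq\theta\leq\Theta,
\]
for some $\tau\in[\sigma/2,\sigma]$, by exchanging arcs of length less
than $\sigma$ for detours.  The detours stay within $O(b)$ of the arcs
they replace, and add $O(b)$ to the length in all.

The path $\gamma$ need not stay in $\Delta$ near its ends.  However,
for $c_0/5\leq\theta\leq\Theta-c_0/5$, the curve is at distance at
least $c_0\sigma/10$ from the circle of radius $r$.  Since
$b=o(\sigma)$, the corresponding middle part of $\gamma$ lies in $K$.

Follow $\gamma$ from its middle part towards $p$, and let $y$ be the
first point at which it meets $C$.  We can travel from $y$ back along
$\gamma$ to the beginning of the middle part, and then inside $K$ to
$p'$.  This gives
\[
\dist_\Delta(y,p')\leq\tfrac25c_0+o(1)<c_0 .
\]
By Lemma~\ref{corner}, $y\notin S\cup N$.  Also $y\notin E$, because
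$\dist_\Delta(p',E)\geq\pi-o(1)$.  So $y\in W$.  In the same way,
following $\gamma$ towards $q$, we first meet $C$ at a point of $E$.

A subarc of $\gamma$ therefore joins $W$ to $E$ inside $\Delta$.  Now
\eqref{short} proves \eqref{sq}, and with it Theorem~\ref{thm}.
Corollary~\ref{main} follows by fixing one small value of $b$ and
applying Proposition~\ref{transfer}.

\appendix

\section{Triangulations and havens}
\label{havens}

\subsection{Triangulations close to a metric}

\begin{lemma}
\label{approx}
Let $\gm$ be a smooth metric on $S^2$, let $P$ be a finite set, and
let $\eps>0$.  For every sufficiently small $h>0$, there is a
triangulation $G$ of $S^2$ with $P\subset V(G)$, whose edges are
geodesics of length at most $(1+\eps)h$, whose triangles have diameter
at most $\eps$, and which satisfies \eqref{close}.
\end{lemma}

\begin{proof}
Let $\delta>0$ be small.  Take a triangulation $T$ by convex geodesic
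triangles of diameter less than $\delta^2$, having the points of $P$
among its vertices.  Join every two vertices of $T$ by a minimizing
geodesic.  These finitely many segments cut the triangles into convex
polygons, which we call cells.  Divide each side of a cell into the
smallest number of equal parts of length at most $h$.

In each cell choose an interior point, and join it by geodesic spokes
to all the vertices on the boundary of the cell.  Divide each spoke
into $m=\lceil\delta/h\rceil$ equal parts.  These have length at most
$\delta h$.  Join corresponding points of consecutive spokes, and add
a diagonal in each of the resulting quadrilaterals.  We obtain a
triangulation $G$ with edges of length at most $(1+O(\delta))h$.

Every vertex of $G$ is within $m$ edges of the boundary of its cell.
From there, a vertex of $T$ can be reached along sides of cells, by a
path of length $O(\delta^2)$.  Any two vertices of $T$ are joined
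along sides of cells by a minimizing geodesic.  The number of sides of
cells does not depend on $h$.  Hence
\[
h\dist_G(u,v)\leq\dist_\gm(u,v)+O(\delta)+O_\delta(h).
\]
Choose $\delta$ small, and then $h$ small.
\end{proof}

\subsection{Connected separators suffice}

The next lemma constructs a haven in the sense of \cite{ST}.

\begin{lemma}
\label{haven}
Let $G$ be a triangulation of $S^2$ with nonnegative weights on its
vertices.  Suppose that $G-X$ has a heavy component whenever $G[X]$ is
connected and $1\leq|X|\leq k$.  Then $\tw(G)\geq k$.
\end{lemma}

\begin{proof}
For $X$ as in the statement, denote the heavy component by $H(X)$.  It
is unique, since two heavy sets intersect.  For an arbitrary set $X$
with $|X|\leq k$, let $X_1,X_2,\dots$ be the components of $G[X]$, and
put
\[
\beta(X)=\bigcap_iH(X_i),\qquad \beta(\emptyset)=V(G).
\]
If $X\subset Y$ and $|Y|\leq k$, then each $X_i$ lies in a component
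$Y_j$ of $G[Y]$, and $H(Y_j)\subset H(X_i)$.  Hence
$\beta(Y)\subset\beta(X)$.

We claim that $\beta(X)$ is a component of $G-X$.  Let $B$ be the
bipartite graph whose nodes are the $X_i$ and the components of $G-X$,
two nodes being adjacent when an edge of $G$ joins them.  Let $L$ be a
component of $G-X_i$.  Both $L$ and its complement are connected.  So
the edges leaving $L$ are dual to a cycle, and consecutive ones lie in
a common triangle.  Their ends in $L$ thus form a connected set.  This
set avoids $X$, so it lies in one component of $G-X$.  It follows that
every edge of $B$ is a bridge, and $B$ is a tree.

Each $H(X_i)$ is a branch of $B$ at the node $X_i$, and any two of
these branches intersect.  Choose a smallest one, $H(X_i)$, and let
$L_0$ be the neighbor of $X_i$ in it.  A branch $H(X_j)$ not
containing $L_0$ would be either disjoint from $H(X_i)$ or strictly
contained in it.  So all of them contain $L_0$.  Every other node of
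$B$ is some $X_j$, or is separated from $L_0$ by some $X_j$.  Hence
$\beta(X)=L_0$, proving the claim.

Suppose now that $G$ has a tree-decomposition with bags $X_a$ of size
at most $k$.  The nonempty connected set $\beta(X_a)$ lies in the bags
of a single branch of the tree at $a$.  Let $a$ select the tree edge
leading to that branch.  Some edge $aa'$ is selected by both of its
ends.  Then $\beta(X_a)$ and $\beta(X_{a'})$ are separated by
$X_a\cap X_{a'}$.  Yet both lie in $\beta(X_a\cap X_{a'})$, which is
connected and avoids the separator.  This is a contradiction.
\end{proof}

\section{Detours and integral geometry}
\label{average}

All lengths in this appendix are round.  For paths avoiding the studs,
they agree with lengths in the hedgehog.

\subsection{Going around one stud}

For $z\in P$, let $D_z$ be the stud, and let $B_z$ be the closed round
disk of radius $\sigma/3$ about $z$.  The disks $B_z$ are pairwise
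disjoint.

\begin{lemma}
\label{detour}
Let $u\in B_z\setminus D_z$ and $v\in\partial B_z$.  There is a path
from $u$ to $v$ in $B_z\setminus D_z$, staying within $O(b)$ of the
geodesic $uv$, of length at most
\[
d_0(u,v)+\left(\tfrac\pi2-1\right)b+O(b^2/\sigma).
\]
If $u\in\partial B_z$, the middle term can be omitted.
\end{lemma}

\begin{proof}
Use normal coordinates at $z$.  They distort lengths by a factor
$1+O(\sigma^2)$, causing an error $O(\sigma^3)=O(b^2/\sigma)$.  So we
may work in the Euclidean plane.  Assume that the segment $uv$ meets
$D_z$, since otherwise we can use it as it is.  Position it
horizontally at a height in $[0,b)$, with $u$ on the left.

Exchange the part to the right of the vertical axis for the broken
line through $(0,b)$, $(2b,b)$, and $v$.  This adds $O(b^2/\sigma)$.
If $u\in\partial B_z$, do the same on the left.  Otherwise, follow the
segment from $u$ to the rim, and then the rim to $(0,b)$.  This
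exchanges a length $b\sin\alpha$ for a length $b\alpha$, where
$\alpha\leq\pi/2$.  The increase is at most $(\frac\pi2-1)b$.
\end{proof}

\subsection{Averaging over paths}

Fix polar coordinates $(R,\theta)$ on the round sphere.  Let
$p=(r,0)$ and $q=(r,\Theta)$ lie outside the studs, where
$|r-\frac\pi2|\leq\frac1{10}$ and $3\leq\Theta\leq\pi$.  Put
$m(\theta)=\min\{\theta,\Theta-\theta\}$.  For
$\tau\in[\sigma/2,\sigma]$, consider the curve from $p$ to $q$ given
by
\[
\gamma_\tau(\theta)=\bigl(r-\tau m(\theta),\ \theta\bigr),
\qquad 0\leq\theta\leq\Theta .
\]

\begin{proposition}
\label{path}
For some $\tau$, the curve $\gamma_\tau$ can be made to avoid all the
studs by exchanging arcs of length less than $\sigma$ for detours.
Each detour stays within $O(b)$ of the arc it replaces, and the total
added length is at most $(\pi-2)b+o(b)$.  The resulting path has
length at most $\pi+(\pi-2)b+o(b)$.
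\end{proposition}

\begin{proof}
The metric is $dR^2+\sin^2R\,d\theta^2$.  Hence, by \eqref{scales},
\[
\length_0(\gamma_\tau)\leq\pi\sqrt{1+\sigma^2}=\pi+o(b).
\]
Call $z\in P$ \emph{terminal} if $B_z$ contains $p$ or $q$.  There are
at most two such points.

Choose $\tau$ uniformly at random.  Suppose that $\gamma_\tau$ meets
$D_z$, where $z=(R_z,\theta_z)$ is not terminal.  Then
\[
m(\theta_z)\geq\frac\sigma4,\qquad
|\,r-R_z-\tau m(\theta_z)|\leq3b .
\]
For a given $z$, this has probability at most
$12b/(\sigma m(\theta_z))$.  It is possible only if
$|r-R_z|\leq2\sigma$.  Since $P$ is $\sigma$-separated, each interval
of length $\sigma$ contains $\theta_z$ for only $O(1)$ such points.
The expected number of nonterminal studs met by $\gamma_\tau$ is
therefore
\[
O\Bigl(\sum_{1\leq j\leq\pi/\sigma}\frac{b}{\sigma\cdot j\sigma}\Bigr)
=O\Bigl(\frac b{\sigma^2}\log\frac1\sigma\Bigr).
\]
Fix a value of $\tau$ for which the number is at most the average.

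For each stud $D_z$ met by $\gamma_\tau$, take the component of
$\gamma_\tau\cap B_z$ that meets $D_z$.  Exchange it for the path of
Lemma~\ref{detour} with the same endpoints.  The curve $\gamma_\tau$
has bounded curvature, apart from one corner where it turns by
$O(\sigma)$.  So the discarded arc has length less than $\sigma$, and
lies within $O(\sigma^2)=o(b)$ of its chord.

Each of the terminal studs adds at most $(\frac\pi2-1)b+o(b)$.  By
\eqref{scales}, the others together add
\[
O\Bigl(\frac b{\sigma^2}\log\frac1\sigma\Bigr)\cdot
O\Bigl(\frac{b^2}\sigma\Bigr)=o(b).
\qedhere
\]
\end{proof}

\end{document}
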